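# A short proof of the Chudnovsky–Fradkin–Plumettaz theorem on Tihany cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Fradkin and Plumettaz proved that every claw-free graph $G$ with $\chi(G)>\omega(G)$ has a clique $K$ with $|K|\le 5$ and $\chi(G-K)>\chi(G)-|K|$. Their proof is a long case analysis based on the structure theorem for claw-free graphs. We give a short proof from first principles. The same argument gives such a clique of every size $s$ with $5\le s\le\omega(G)$. Together with two known theorems, this proves the Erdős–Lovász Tihany conjecture for claw-free graphs whenever $s,t\ge5$.

## 1. Introduction

Graphs are finite and simple. We write $\chi$, $\omega$ and $\alpha$ for the chromatic, clique and stability numbers. A *claw at $v$* consists of $v$ and three pairwise nonadjacent neighbours of $v$. A graph is *claw-free* if it has no claw. A clique $K$ of $G$ is *Tihany* if $\chi(G-K)>\chi(G)-|K|$.

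The Erdős–Lovász Tihany conjecture [5] says that if $s,t\ge2$ and $\omega(G)<\chi(G)=s+t-1$, then $V(G)$ has a partition $(S,T)$ with $\chi(G[S])\ge s$ and $\chi(G[T])\ge t$. A Tihany clique of size $s$ gives such a partition. Our subject is the following theorem.

**Theorem A** (Chudnovsky, Fradkin and Plumettaz [2]). *Every claw-free graph $G$ with $\chi(G)>\omega(G)$ has a Tihany clique of size at most $5$.*

### Previous work

The proof in [2] is, to our knowledge, the only earlier proof of Theorem A. It uses the Chudnovsky–Seymour structure theorem for claw-free graphs [3], their structure theory of prismatic graphs, and the Gallai–Edmonds theorem. It also uses the theorem of Balogh, Kostochka, Prince and Stiebitz [1] that the conjecture holds for quasi-line graphs and for graphs with $\alpha=2$. Six sections of [2] then treat the resulting classes of graphs.

Longbrake and Tariq [6] showed that a claw-free graph has a Tihany clique of size $s$ whenever $2\le s\le\omega<\chi\le5s-4$. They also proved the case $(s,t)=(3,10)$ of the conjecture for claw-free graphs. Rolek and Song [8] proved the case $s=2$ for claw-free graphs with $\chi\le8$. Song [9] recently proved the conjecture for even-hole-free graphs, and records the claw-free case as open.

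### What is new

Sections 2 and 3 give a complete proof of Theorem A that uses no external result. It has two steps.

1. A recolouring argument shows that a nonempty clique can be made Tihany by adding at most two vertices, unless a certain five-vertex configuration is present. If the configuration is absent and the common neighbourhood is a union of two cliques, one added vertex suffices.
2. The configuration is absent for some vertex, for some triangle, or for some clique of size four whose common neighbourhood is a union of two cliques.

The bound is therefore $\max\{1+2,\ 3+2,\ 4+1\}=5$.

In Section 4 the same lemmas give the following result, which removes the hypothesis $\chi\le5s-4$ of [6] for all $s\ge5$.

**Theorem B.** *If $G$ is claw-free and $5\le s\le\omega(G)<\chi(G)$, then $G$ has a Tihany clique of size exactly $s$.*

**Corollary C.** *The Erdős–Lovász Tihany conjecture holds for claw-free graphs whenever $s,t\ge5$.*

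Only the proof of Corollary C quotes other theorems. We do not settle the cases with $\min\{s,t\}\le4$.

Lemma 1 below is a standard observation of Stiebitz [10], also used in [2], and we include its proof. Augmenting paths in the complement of a common neighbourhood are used for special classes of graphs in [2, Section 5]. Lemma 3 adapts the usual proof of Gallai's lemma on factor-critical graphs (see [7, Chapter 3]).

## 2. Recolouring

Throughout Sections 2 and 3, $G$ is claw-free and $k=\chi(G)>\omega(G)$. Adjacency refers to $G$ unless another graph is named. We write $K+v$ for $K\cup\{v\}$.

For a nonempty clique $K$, let $C(K)$ be the set of vertices outside $K$ that are adjacent to every vertex of $K$. Let $H_K$ be the **complement** of $G[C(K)]$. Since $G$ is claw-free, $H_K$ is triangle-free.

A *$K$-colouring* is a proper $k$-colouring of $G$ in which each vertex of $K$ forms a colour class by itself. Thus $K$ is Tihany if and only if there is no $K$-colouring.

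**Lemma 1.** *In a $K$-colouring, each of the $k-|K|$ classes outside $K$ meets $C(K)$. Consequently, if $K$ is not Tihany, then $H_K$ has an edge.*

*Proof.* If such a class misses $C(K)$, give each of its vertices the colour of a non-neighbour in $K$. This properly colours $G$ with $k-1$ colours, which is impossible. Hence $|K\cup C(K)|\ge k>\omega(G)$, so $C(K)$ is not a clique. ∎

Let $\varphi$ be a proper colouring of $G$. Since $H_K$ is triangle-free, each colour class has at most two vertices in $C(K)$. The pairs of equally coloured vertices in $C(K)$ therefore form a matching $M_\varphi$ of $H_K$. As usual, a path of $H_K$ is *$M_\varphi$-augmenting* if its ends are distinct and not covered by $M_\varphi$, and its edges lie alternately outside and inside $M_\varphi$.

**Definition.** A *bull on $K$* is a tuple $(p,u,v,q;r)$ of distinct vertices of $G$ such that

- $p\,u\,v\,q$ is an induced path of $G[C(K)]$, and
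- $r$ is adjacent to $u$ and $v$, but not to $p$ or $q$.

A nonempty clique is *clean* if there is no bull on it.

**Lemma 2.** *Let $K$ be clean, let $y\in C(K)$, and let $\varphi$ be a $(K+y)$-colouring. Then no $M_\varphi$-augmenting path of $H_K$ starts at $y$.*

*Proof.* Suppose otherwise. Over all choices of $y$ and $\varphi$, take such a path $P$ of minimum length.

If $P$ is a single edge $yq$, then $q$ is the only vertex of its colour in $C(K)$, and it is not adjacent to $y$. Its class misses $C(K+y)$, contrary to Lemma 1.

So $P$ begins $y,q,p,v$, where $q$ and $p$ lie in the same colour class $S$. Since $H_K$ is triangle-free, $yp$ and $qv$ are edges of $G$. So is $yv$, since otherwise we could shorten $P$ by skipping $q$ and $p$. Thus $p\,y\,v\,q$ is an induced path of $G[C(K)]$.

Suppose $y$ has a neighbour $r\in S\setminus\{p\}$. Then $r$ is adjacent to $v$, since otherwise $p,v,r$ give a claw at $y$. But then $(p,y,v,q;r)$ is a bull on $K$, a contradiction.

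Hence $p$ is the only neighbour of $y$ in $S$. Exchanging the colours of $y$ and $p$ gives a $(K+p)$-colouring $\varphi'$, and $M_{\varphi'}$ is obtained from $M_\varphi$ by replacing $qp$ with $yq$. Now $P-\{y,q\}$ is a shorter $M_{\varphi'}$-augmenting path starting at $p$, a contradiction. ∎

**Lemma 3.** *Let $K$ be clean and let $wy$ be an edge of $H_K$. Let $\psi$ be a $(K+w)$-colouring and $\varphi$ a $(K+y)$-colouring. Then the component $P$ of the graph $(C(K),M_\varphi\cup M_\psi)$ containing $w$ is a path of even length with ends $w$ and $y$.*

*Proof.* The vertex $w$ is not covered by $M_\psi$. So $P$ is a path starting at $w$, possibly of length zero, whose edges lie alternately in $M_\varphi$ and $M_\psi$, in that order. If its length were odd, it would be an $M_\psi$-augmenting path starting at $w$, contrary to Lemma 2.

So $P$ has even length, and its last vertex is its only vertex not covered by $M_\varphi$. If this vertex is not $y$, then $y\notin V(P)$, because $y$ is not covered by $M_\varphi$. The edge $yw$ followed by $P$ is then an $M_\varphi$-augmenting path starting at $y$, again contrary to Lemma 2. ∎

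**Proposition 4.** *Every clean clique $K$ is contained in a Tihany clique of size at most $|K|+2$. If $H_K$ is bipartite, then $K$ is contained in one of size at most $|K|+1$.*

*Proof.* We may assume that neither $K$ nor any $K+v$ with $v\in C(K)$ is Tihany. By Lemma 1, $H_K$ has an edge $wy$. By Lemma 3, this edge lies on an odd cycle of $H_K$. This proves the second assertion.

Let $z\ne y$ be the other neighbour of $w$ on this cycle. Since $H_K$ is triangle-free, $K+y+z$ is a clique of $G$. Suppose it is not Tihany. Take a $(K+y+z)$-colouring $\varphi$ and a $(K+w)$-colouring $\psi$. With these same two colourings, Lemma 3 applies both to $wy$ and to $wz$. So one path starting at $w$ ends both at $y$ and at $z$, a contradiction. ∎

## 3. Finding a clean clique

If $(p,u,v,q;r)$ is a bull, then $\{p,q,r\}$ is stable. Since $G$ is claw-free,

$$\text{every common neighbour of $p$ and $q$ is distinct from and nonadjacent to $r$.}\tag{1}$$

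Call a triangle $\{x_1,x_2,x_3\}$ *central* if there is a stable set $\{a_1,a_2,a_3\}$, disjoint from it, such that $x_i$ is adjacent to $a_j$ exactly when $i\ne j$.

**Lemma 5.** *Let $(p,u,v,q;r)$ be a bull on a clique $K$.*

*(a) For every $x\in K$, the triangle $\{x,u,v\}$ is central.*

*(b) If $K$ contains a central triangle, then $K+u$ is clean and $H_{K+u}$ is bipartite.*

*Proof.* (a) By (1), we may take $(x_1,x_2,x_3)=(x,u,v)$ and $(a_1,a_2,a_3)=(r,q,p)$.

(b) Let $x_1,x_2,x_3\in K$ and $a_1,a_2,a_3$ be as in the definition. No $a_i$ lies in $C(K)$. A vertex $w\in C(K)$ is not adjacent to all of $a_1,a_2,a_3$, since there is no claw at $w$. Nor is it nonadjacent to two of them, say $a_1$ and $a_2$, since $w,a_1,a_2$ would give a claw at $x_3$. So $w$ is nonadjacent to exactly one $a_i$. Call $i$ the *type* of $w$.

The vertices of type $i$ form a clique. Indeed, two nonadjacent ones together with $a_i$ would give a claw at $x_j$ for $j\ne i$.

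Choose $i\in\{1,2,3\}$ different from the types of $p$ and $q$. Both $x_i$ and $a_i$ are common neighbours of $p$ and $q$. By (1), $\{r,x_i,a_i\}$ is a stable set of size three. A neighbour of $r$ in $C(K)$ is also adjacent to $x_i$, so it cannot be adjacent to $a_i$. Thus

$$\text{every neighbour of $r$ in $C(K)$ has type $i$.}\tag{2}$$

In particular, $u$ and $v$ have the same type. This argument applies to any bull on $K$, so

$$\text{in every bull $(p',u',v',q';r')$ on $K$, the vertices $u'$ and $v'$ have the same type.}\tag{3}$$

Partition $C(K+u)$ into the set $A$ of its vertices of type $i$ and the set $B$ of the rest. We know that $A$ is a clique. By (2), the vertices of $B$ are nonadjacent to $r$, and they differ from $r$ because $r\notin C(K)$. Two nonadjacent vertices of $B$, together with $r$, would give a claw at $u$. So $B$ is also a clique, and $(A,B)$ is a bipartition of $H_{K+u}$.

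Finally, suppose $(p',u',v',q';r')$ is a bull on $K+u$. It is also a bull on $K$, so by (3), $u'$ and $v'$ lie on the same side of this bipartition. But $u'\,q'\,p'\,v'$ is a path of length three in $H_{K+u}$, a contradiction. Hence $K+u$ is clean. ∎

**Proof of Theorem A.** Take any vertex $x$. If $\{x\}$ is clean, Proposition 4 gives a Tihany clique of size at most $3$.

Otherwise, Lemma 5(a) gives a central triangle $T$. If $T$ is clean, Proposition 4 gives a Tihany clique of size at most $5$.

Otherwise, Lemma 5(b) gives a clean clique $T+u$ of size $4$ with $H_{T+u}$ bipartite. The second part of Proposition 4 then gives a Tihany clique of size at most $5$. ∎

## 4. Tihany cliques of prescribed size

**Proof of Theorem B.** Call a clique *extendable* if it is contained in a clique of size $s$. Suppose that no clique of size $s$ is Tihany. Deleting a vertex lowers $\chi$ by at most one, so a clique containing a Tihany clique is Tihany. Hence no extendable clique is Tihany.

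*Claim. If $K$ is extendable and $|K|=s-2$, then no clique of size at most $s$ containing $K$ is Tihany.*

It suffices to show that $K+w$ is extendable for each $w\in C(K)$, that is, that $w$ has a neighbour in $C(K)$. Let $L\supseteq K$ be a clique of size $s$. By Lemma 1, there are two nonadjacent vertices $a,b\in C(L)$. Both have neighbours in $L\setminus K\subseteq C(K)$. Every other vertex of $C(K)$ is adjacent to $a$ or $b$, because $H_K$ is triangle-free. This proves the claim.

By the claim and Proposition 4, no extendable clique of size $s-2$ is clean. Since $s\le\omega(G)$, there is such a clique $K_0$. Let $(p,u,v,q;r)$ be a bull on $K_0$. The clique $K_0+u+v$ has size $s$ and contains a central triangle, by Lemma 5(a). Since $s-2\ge3$, it has a subset $K$ of size $s-2$ containing that triangle.

The clique $K$ is extendable, so it is not clean. By Lemma 5(b), there is $u'\in C(K)$ such that $K+u'$ is clean and $H_{K+u'}$ is bipartite. Proposition 4 now gives a Tihany clique of size at most $s$ containing $K$, contrary to the claim. ∎

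For Corollary C it remains to handle graphs with no clique of size $\min\{s,t\}$. We use two published theorems, which were not needed for Theorems A and B.

- **Chudnovsky and Seymour [4].** If $G$ is connected and claw-free with $\alpha(G)\ge3$, then $\chi(G)\le2\omega(G)$.
- **Balogh, Kostochka, Prince and Stiebitz [1].** The Erdős–Lovász Tihany conjecture holds, for all $s,t\ge2$, for graphs with $\alpha(G)=2$.

**Proof of Corollary C.** Let $5\le s\le t$, and let $G$ be claw-free with $\omega(G)<\chi(G)=s+t-1$. It suffices to partition a component of chromatic number $\chi(G)$, so assume that $G$ is connected.

If $\omega(G)\ge s$, Theorem B gives a clique $S$ of size $s$ with $\chi(G-S)\ge\chi(G)-s+1=t$, as required.

If $\omega(G)<s$, then $\chi(G)\ge2s-1>2\omega(G)$, so $\alpha(G)\le2$ by [4]. Since $G$ is not complete, $\alpha(G)=2$, and [1] gives the partition. ∎

## References

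1. J. Balogh, A. V. Kostochka, N. Prince and M. Stiebitz, The Erdős–Lovász Tihany conjecture for quasi-line graphs, *Discrete Math.* 309 (2009), 3985–3991.
2. M. Chudnovsky, A. Fradkin and M. Plumettaz, On the Erdős–Lovász Tihany conjecture for claw-free graphs, arXiv:1309.1020 (2013).
3. M. Chudnovsky and P. Seymour, Claw-free graphs. V. Global structure, *J. Combin. Theory Ser. B* 98 (2008), 1373–1410.
4. M. Chudnovsky and P. Seymour, Claw-free graphs. VI. Colouring, *J. Combin. Theory Ser. B* 100 (2010), 560–572.
5. P. Erdős, Problems, in *Theory of Graphs (Proc. Colloq., Tihany, 1966)*, Academic Press, 1968, 361–362.
6. S. Longbrake and J. Tariq, Some cases of the Erdős–Lovász Tihany conjecture for claw-free graphs, *Discrete Math.* 349 (2026), 114770; arXiv:2406.15164.
7. L. Lovász and M. D. Plummer, *Matching Theory*, North-Holland, 1986.
8. M. Rolek and Z.-X. Song, Double-critical graph conjecture for claw-free graphs, *Discrete Math.* 340 (2017), 1633–1638.
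9. Z.-X. Song, The Erdős–Lovász Tihany conjecture holds for all even-hole-free graphs, arXiv:2607.20376 (2026).
10. M. Stiebitz, On $k$-critical $n$-chromatic graphs, in *Combinatorics (Eger, 1987)*, Colloq. Math. Soc. János Bolyai 52, North-Holland, 1988, 509–514.
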